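\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\title{Current reversals in a rocking ratchet: weak and strong damping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wickenbrock {\it et al.} [arXiv:1112.0766] traced the frequency-domain current
reversals of a biharmonically rocked ratchet to a dissipation-induced phase lag,
and concluded that they require moderate dissipation. We determine this lag
rigorously at low temperature, for any friction $\gamma$, and show that the
reversals are not confined to moderate dissipation. At weak friction the lag
winds at an explicit rate proportional to $1/\gamma$. For every relative phase
of the drive, the number of reversals then grows at least as fast as $1/\gamma$.
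At the phase $\pi/2$ used in the experiment, a reversal also occurs for every
friction above critical damping, however large.
\end{abstract}

\maketitle

\section{Introduction}

An unbiased periodic force can transport Brownian particles along a periodic
potential if suitable symmetries are broken \cite{reviews,flach,super}. The
direction of transport may change when a parameter is varied, and symmetry alone
does not say when this happens.

For a symmetric potential and a biharmonic force with relative phase $\phi$, the
current is well described by $A\sin(\phi-\phi_0)$, where the lag $\phi_0$ is
induced by dissipation \cite{lag}. Cubero {\it et al.} \cite{cubero} related
reversals in the amplitude domain to variations of $\phi_0$. Wickenbrock
{\it et al.} \cite{source} did the same in the frequency domain, using cold atoms
and simulations. Since symmetry fixes $\phi_0$ in the Hamiltonian and overdamped
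cases, they concluded that these reversals are a feature of moderate dissipation.
The sinusoidal form and its corrections follow from time-shift invariance
\cite{cuesta}, and further symmetries of overdamped motion are known
\cite{hidden}. Such arguments leave the function $\phi_0(\omega)$ undetermined.
For this model it has mainly been studied numerically
\cite{source,denisov}.

The closest analytical work is the theory of the logarithmic susceptibility.
Dykman, Rabitz, Smelyanskiy and Vugmeister \cite{dykman} showed that a weak ac
force shifts activation energies through the Fourier transform of the escape
path. They found that this response is resonant at weak damping, and that it
allows the current to be controlled by frequency and phase; see also
Ref.~\cite{luchinsky}. The prefactor for overdamped escape was obtained in
Ref.~\cite{prefactor}, and stationary-phase evaluations of such transforms appear
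in Refs.~\cite{dykman,ryvkine,chao}. We use both ideas. In particular, the
leading term in Theorem~\ref{t1} is the one that this theory predicts.

Here we prove that prediction for the inertial ratchet, with an error estimate
that remains useful down to vanishing amplitude. We then obtain two results
which, to our knowledge, are new. The first is a winding law for the lag at weak
damping, which yields arbitrarily many reversals at every phase. The second is the
existence of a reversal at $\phi=\pi/2$ for arbitrarily strong damping.

Section II defines the model. Section III states the results, and Sec.~IV proves
them. Section V discusses their scope.

\section{Set-up and symmetries}

\subsection{Ratchet set-up}

The model of Ref.~\cite{source} has mass $m$, friction coefficient $\alpha$, noise
strength $D$ and potential $U_0\cos(2k_Lx)/2$. We replace $2k_Lx+\pi$ by $x$ and
measure frequencies in units of the vibrational frequency
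$\omega_v=k_L(2U_0/m)^{1/2}$. With $\gamma=\alpha/(m\omega_v)$ and the reduced
temperature $\eps=2D/(\alpha U_0)$, the equations are
\begin{gather}
dx=p\,dt,\qquad
dp=[-\sin x-\gamma p+\eps f(t)]\,dt+\sqrt{2\gamma\eps}\,dW, \label{sde}\\
f(t)=a\cos\omega t+b\cos(2\omega t+\phi). \nonumber
\end{gather}
The amplitudes $a,b>0$ are thus measured relative to the temperature. They need
not be small.

We take $x$ modulo $2\pi$. Without the drive, the generator is
\[
L=p\,\partial_x-(\sin x+\gamma p)\partial_p+\gamma\eps\,\partial_p^2 ,
\]
and the invariant law is $\rho\propto e^{-H/\eps}$, with $H=p^2/2+1-\cos x$.
Brackets denote averages over $\rho$, and a bar denotes a time average.

We use two known facts. First, the driven process converges exponentially fast to
a unique time-periodic state with finite moments, uniformly when the strength of
a given force ranges over a bounded set (Ref.~\cite{jps}, Proposition 1). The
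current $v$, the long-time average of $p$, is therefore independent of the
initial condition. Second, let $\mathcal S$ be the space of smooth functions whose
derivatives of all orders grow at most polynomially. Then $L^{-1}$ preserves the
zero-mean functions in $\mathcal S$ (Ref.~\cite{lms}, Theorem 2.2, after Talay and
Kopec).

We say that there are at least $N$ reversals in a frequency interval if $v$ has
alternating signs at $N+1$ increasing frequencies in it.

\subsection{Symmetry analysis}

Reflection gives $v(-a,-b)=-v(a,b)$. Time translations give $v(-a,b)=v(a,b)$ and
$v(0,-b)=v(0,b)$. Hence $v$ is even in $a$, odd in $b$, and zero at $a=0$. Wherever
it is analytic in the amplitudes, it is divisible by $a^2b$ \cite{cuesta}.

Without dissipation, time reversal forces $\phi_0=0$ modulo $\pi$ \cite{flach}.
Without inertia, supersymmetry forces $\phi_0=\pi/2$ modulo $\pi$ \cite{super}.
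Neither symmetry holds for $0<\gamma<\infty$.

\section{Analytical results}

Let $\xi(t)$ be the orbit that falls from a barrier top into the well:
\[
\ddot\xi+\gamma\dot\xi+\sin\xi=0,\qquad \xi(-\infty)=-\pi,\qquad \xi(+\infty)=0 .
\]
It leaves the top at the rate $\lambda=(\sqrt{\gamma^2+4}-\gamma)/2$. Define
\begin{equation}
\chi(\omega)=\int\dot\xi(t)e^{i\omega t}dt,\qquad
\Theta(\omega)=\chi(\omega)^2\chi(2\omega)^*,\qquad
\phi_0(\omega)=-\frac\pi2-\arg\Theta(\omega),
\label{lag}
\end{equation}
and $\Lambda(t)=\int f(t-r)\dot\xi(r)\,dr$. The function $\Theta$ does not depend
on the time origin of $\xi$.

\begin{theorem}\label{t1}
Fix $\gamma>0$ and $R>0$. As $\eps\to0$, uniformly in $0<a,b\le R$, $\omega>0$ and
$\phi$,
\begin{equation}
v=2\lambda e^{-2/\eps}\left[\,\overline{\sinh\Lambda}+o(1)\,a^2b\,\right].
\label{main}
\end{equation}
The leading term vanishes if $\Theta=0$. Otherwise
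\begin{equation}
\overline{\sinh\Lambda}=a^2b\,A\sin(\phi-\phi_0),\qquad
A=A(a,b,\phi,\omega)\ge|\Theta(\omega)|/8 .
\label{sine}
\end{equation}
\end{theorem}

Thus, where $\Theta\neq0$, the lag alone decides the sign of the leading term, for
any values of $a$ and $b$. Since $\chi(0)=\pi$, the low-frequency lag is $-\pi/2$
and not $+\pi/2$. In Ref.~\cite{source} this choice of sign, for overdamped
motion, was read from the simulations.

For the next result, let $I_\Omega$ be the action of the undamped oscillation of
frequency $\Omega\in(0,1)$, divided by its value at the separatrix. In terms of
complete elliptic integrals, with $k'^2=1-k^2$,
\[
I_\Omega=I(k)=E(k)-k'^2K(k),\qquad K(k)=\pi/(2\Omega).
\]
It decreases strictly from $1$ to $0$ as $\Omega$ increases. Put
\begin{equation}
\Delta(\omega)=
\begin{cases}
2\ln(I_\omega/I_{2\omega})>0, & 0<\omega<1/2,\\
2\ln(I_\omega/I_{2\omega/3})<0, & 1/2<\omega<1 .
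\end{cases}
\end{equation}

\begin{theorem}\label{t2}
Let $[\omega_1,\omega_2]$ be contained in $(0,1/2)$ or in $(1/2,1)$. For small
$\gamma$, $|\Theta|$ is bounded below on this interval by a positive multiple of
$\gamma^{-3/2}$, and a continuous branch of the lag satisfies
\begin{equation}
\lim_{\gamma\to0}\gamma\,[\phi_0(\omega_2)-\phi_0(\omega_1)]
=\int_{\omega_1}^{\omega_2}\Delta(\omega)\,d\omega .
\label{wind}
\end{equation}
Moreover, let $0<c<\pi^{-1}\int_{\omega_1}^{\omega_2}|\Delta|\,d\omega$. For every
sufficiently small $\gamma$ and every $R$ there is $\eps_0(\gamma,R)>0$ such that,
for $\eps<\eps_0$, $0<a,b\le R$ and every $\phi$, the current has at least
$c/\gamma$ reversals in $[\omega_1,\omega_2]$.
\end{theorem}

The reversals therefore become dense in the whole band below the vibrational
frequency. They are produced by the lag, while the amplitude $A$ stays away from
zero. The rate has a simple meaning. The falling particle resonates with the two
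harmonics of the drive at different times, and $|\Delta|/(2\gamma)$ is the delay
between these resonances.

\begin{theorem}\label{t3}
The current has at least one reversal in $0<\omega<\infty$ in each of the
following cases.

(a) $\gamma\ge2$, $\phi=\pi/2$, $0<a,b\le R$ and $\eps<\eps_0(\gamma,R)$.

(b) $\gamma>0$ is arbitrary, $0<\phi<\pi/2$, $0<a,b\le R$ and
$\eps<\eps_0(\gamma,R,\phi)$.

(c) $\gamma,\eps,a,b>0$ are arbitrary and $v_{\rm ad}(\phi)\sin\phi>0$. Here
$v_{\rm ad}=\overline{v_{\rm dc}(\eps f)}$, and $v_{\rm dc}(F)$ is the mean velocity
under a constant force $F$.
\end{theorem}

Changing $\phi$ to $-\phi$ reverses the drive in time and leaves $v_{\rm ad}$
unchanged. So by (c), at any friction, temperature and amplitude with
$v_{\rm ad}\sin\phi\neq0$, the drive or its time reverse produces a reversal.

\section{Asymptotic analysis}

Below, $C$ and $\kappa$ are positive constants that may change from line to line.

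\subsection{Low temperature: proof of Theorem~\ref{t1}}

Constants in this subsection may depend on $\gamma$ and $R$. The drive enters the
estimates only through $\sup|f|$, which gives the uniformity in $\omega$ and $\phi$.

\paragraph*{Time reversal.}
Start Eq.~(\ref{sde}) from $\rho$ at $t=0$. Write its density at time $t$, relative
to $\rho$, as $w(t,x,-p)$. Let $Z_r=(X_r,P_r)$ be the \emph{undriven} process started
at $z=(x,p)$. Then
\begin{equation}
w(t,z)=\EE_zY^t_t,\qquad
Y^t_\sigma=\exp\Big[M_\sigma-\frac{\eps}{4\gamma}\int_0^\sigma f(t-r)^2dr
-\int_0^\sigma f(t-r)P_r\,dr\Big],
\label{fk}
\end{equation}
where $M_\sigma=(\eps/2\gamma)^{1/2}\int_0^\sigma f(t-r)\,dW_r$. This is the work
relation of Ref.~\cite{crooks}. To derive it, write the Girsanov exponent of the
driven path as
\[
\frac1{2\gamma}\int f\,[dp+(\sin x+\gamma p)\,dt]-\frac\eps{4\gamma}\int f^2dt .
\]
The substitution $(X_r,P_r)=(x_{t-r},-p_{t-r})$ preserves the equilibrium path law.
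It changes the sign of the term $\gamma p$ only, which produces the last integral
in Eq.~(\ref{fk}).

By the Markov property, for any stopping time $\sigma\le t$,
\begin{equation}
w(t,z)=\EE_z[Y^t_\sigma\,w(t-\sigma,Z_\sigma)] .
\label{markov}
\end{equation}
We use Eq.~(\ref{fk}) to define $w$ also for complex $a,b$ with $|a|,|b|\le2R$. The
bounds below make $w$ holomorphic in $(a,b)$, so the normalization
$\langle w(t,\cdot)\rangle=1$ still holds.

\paragraph*{A Lyapunov function.}
Put $d=(p^2+\sin^2x)^{1/2}$. Let $\cB$ be the ball of radius $\eps^{2/5}$ about
$(0,0)$, and let $\tau$ be its hitting time. We claim that for any $\Gamma>0$ and
small $\eps$ there is a function $0\le G\le C(1+p^2)$ with
\begin{equation}
e^{-G}Le^{G}\le
\begin{cases}
-\Gamma d+C\sqrt\eps & \text{everywhere},\\
-\Gamma(d+\sqrt\eps) & \text{outside }\cB .
\end{cases}
\label{lyap}
\end{equation}

It is built from three pieces. For a small fixed $\eta>0$, the function
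$H_1=H+\eta p\sin x$ obeys $LH_1\le-\kappa d^2+\gamma\eps$.

Near the bottom of the well, take a positive quadratic form $Q$ that decreases
strictly along the linearized flow. Then $G_0=(Q+\eps)^{1/2}$ obeys
$LG_0\le-\kappa d+C\sqrt\eps$.

Near the saddle $(\pi,0)$, use the unstable and stable coordinates
$u=p+(x-\pi)/\lambda$ and $s=p-\lambda(x-\pi)$. Their drifts are $\lambda u+O(d^3)$
and $-s/\lambda+O(d^3)$. Therefore
\begin{align*}
L\sqrt{u^2+\eps}&\ge\frac{\lambda u^2}{\sqrt{u^2+\eps}}
+\frac{\gamma\eps^2}{(u^2+\eps)^{3/2}}-Cd^3\ge\kappa\sqrt{u^2+\eps}-Cd^3,\\
L\sqrt{s^2+\eps}&\le-|s|/\lambda+C\sqrt\eps+Cd^3 .
\end{align*}
For a large constant $C_1$, the function $G_\pi=\sqrt{s^2+\eps}-C_1\sqrt{u^2+\eps}$
thus obeys $LG_\pi\le-\kappa(d+\sqrt\eps)$ in a fixed neighborhood of the saddle.

Cut off $G_0$ and $G_\pi$ smoothly inside their neighborhoods, and multiply their
sum by a large constant. Add a still larger multiple of $H_1$, which absorbs the
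cutoff errors, and a constant that makes the result nonnegative. The remaining
term in $e^{-G}Le^G$ is $\gamma\eps(\partial_pG)^2=O(\eps(1+d^2))$, which is absorbed
for small $\eps$. Since $d\gg\sqrt\eps$ near the bottom but outside $\cB$, this
proves Eq.~(\ref{lyap}).

Set $V=e^{G/4}$. Equation (\ref{lyap}) gives $\EE_z\tau\le CG(z)/\sqrt\eps$. Also,
$|Y_\sigma|^4$ is at most the exponential martingale of $4\,{\rm Re}\,M$ times
$\exp[C\int_0^\sigma(d+\eps)\,dr]$. Choose $\Gamma$ larger than this $C$. The
Cauchy--Schwarz inequality and Eq.~(\ref{lyap}) then give
\begin{equation}
\EE_z|Y_\sigma V(Z_\sigma)|^2\le V(z)^2\quad(\sigma\le\tau),\qquad
\EE_z|Y_rV(Z_r)|^2\le e^{C\sqrt\eps\,r}V(z)^2\quad(r\text{ fixed}).
\label{ui}
\end{equation}
These bounds, which also hold for $f=0$, supply all the uniform integrability used
below.

\paragraph*{The bottom of the well.}
Let $w_*(t)$ be the supremum of $|w|$ over $[0,t]\times\cB$. It is finite by
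Eq.~(\ref{ui}), and it is at least $1$. Taking $\sigma=\min(\tau,t)$ in
Eq.~(\ref{markov}) gives $|w(t,z)|\le w_*(t)V(z)$.

Now start in $\cB$ and put $t_*=(\ln\eps)^2$. With probability tending to one, the
process linearized at $(0,0)$ stays within $\eps^{1/3}$ of that point until $t_*$.
In this region the true and linearized drifts differ by $O(\eps)$. By Girsanov's
formula the stopped path laws have relative entropy $O(\eps t_*)$, so their total
variation distance tends to zero. At time $t_*$ the linearized process is
Gaussian, with mean $o(\sqrt\eps)$ and covariance $\eps[\mathbf 1+o(1)]$. Hence the
law of $Z_{t_*}$ is within $o(1)$ of $\rho$ in total variation. In addition,
$Y_r\to1$ in probability, uniformly for $r\le t_*$.

For $t\ge t_*$ and $z\in\cB$, Eqs.~(\ref{markov}) and (\ref{ui}) now give
\[
w(t,z)=\langle w(t-t_*,\cdot)\rangle+o(1)w_*(t)=1+o(1)w_*(t).
\]
For $t\le t_*$ we have $w=1+o(1)$ directly. It follows that $w_*$ is bounded, and
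that uniformly in $t$
\begin{equation}
|w|\le CV\ \text{ everywhere},\qquad w=1+o(1)\ \text{ on }\cB .
\label{well}
\end{equation}

\paragraph*{The barrier top.}
Start at $z=(\pi+\sqrt\eps\,y_1,\sqrt\eps\,y_2)$, with $y=(y_1,y_2)$ in a compact
set. By Eqs.~(\ref{markov})--(\ref{well}), the long-time average of $w(t,z)$ is
$\EE_z\overline{Y^t_\tau}+o(1)$. The first two terms in the exponent of $Y^t_\tau$
tend to zero in probability, because $\eps\,\EE_z\tau\to0$. For the third term we
show that there are a random sign $\varsigma$ and a random delay $r_0$ such that
\begin{equation}
\int\big|P_r\mathbf 1_{[0,\tau]}(r)-\varsigma\dot\xi(r-r_0)\big|\,dr\to0
\quad\text{in probability},
\label{path}
\end{equation}
and that the probability of $\varsigma=+1$ tends to
\[
\Pi(y)=\mathsf N\big(\sqrt{\lambda/\gamma}\,(y_2+y_1/\lambda)\big),
\]
where $\mathsf N$ is the standard normal distribution function.

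Fix a small $\delta$, and let $\sigma$ be the exit time from the box
$|u|,|s|<\delta$. Dynkin's formula for $G_\pi$ gives
$\EE\int_0^\sigma(d+\sqrt\eps)\,dr\le C\delta$. With probability tending to one,
therefore, $\sigma\le\eps^{-3/4}$, and all increments of $\sqrt\eps\,W$ over at most
unit time in this range are smaller than $\eps^{2/5}$.

Until the exit from the smaller box $|u|,|s|<\eps^{1/3}$, the preceding Girsanov
comparison applies, now with entropy $O(\sqrt\eps)$. So this exit occurs at
$u=\varsigma\eps^{1/3}$, and $\varsigma$ has asymptotically the law of the final sign
of the linear process $du=\lambda u\,dr+\sqrt{2\gamma\eps}\,dW$. That sign is the
sign of a Gaussian variable of mean $u(0)$ and variance $\gamma\eps/\lambda$, which
gives $\Pi$. Afterwards the path deviates from the deterministic flow by
$O(\eps^{2/5})\ll|u|$ per unit time. Hence $|u|$ grows, $|s|\le|u|$ persists, and the
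larger box is left at $u=\varsigma\delta$.

From there the path follows the deterministic flow, with error $o(1)$, for the
bounded time needed to come within $\delta$ of the bottom. As $\delta\to0$, these
deterministic orbits converge after a time shift to the branch $\varsigma\xi$ of the
unstable manifold. Their velocities converge in $L^1$, since both fixed points are
hyperbolic. Finally, apply Dynkin's formula to $G_0$. The path leaves a fixed
neighborhood of the bottom before $\tau$ with probability $O(\delta)$, and otherwise
the remaining integral of $|P_r|$ has expectation $O(\delta)$. Letting $\eps\to0$ and
then $\delta\to0$ proves Eq.~(\ref{path}).

The law of the undriven path does not depend on $t$, so the delay $r_0$ disappears
in the average over $t$. Consequently
\begin{equation}
\overline{w}(z)\to\Pi\,\overline{e^{-\Lambda}}+(1-\Pi)\,\overline{e^{\Lambda}}
=\overline{e^\Lambda}-2\Pi\,\overline{\sinh\Lambda}.
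\label{top}
\end{equation}

\paragraph*{The current.}
Let $g(x)=\pi/\sqrt\eps$ for $|x-\pi|<\sqrt\eps$, and $g=0$ elsewhere. Since $g$ has
spatial mean one, $p(g-1)$ is the time derivative of a bounded function. Hence
$v=-\langle p\,g\,\overline w\rangle$. The normalization constant of $\rho$ is
$2\pi\eps[1+o(1)]$. Using Eq.~(\ref{well}) for dominated convergence, we obtain
\[
e^{2/\eps}v=\overline{\sinh\Lambda}\int_{-1}^1dy_1\,e^{y_1^2/2}
\int dy_2\,y_2e^{-y_2^2/2}\,\Pi(y)+o(1).
\]
Integrating by parts and using $\lambda^2+\gamma\lambda=1$, the inner integral is
$\lambda e^{-y_1^2/2}$. This proves Eq.~(\ref{main}) with an error $o(1)$ in place of
$o(1)a^2b$.

The finite-time averages of $-\langle pgw\rangle$ are holomorphic in $(a,b)$, bounded
uniformly in time, and convergent for real $(a,b)$. By Vitali's theorem their limit
is holomorphic, and the estimate just proved holds on the complex bidisc. By
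Sec.~II\,B the error is divisible by $a^2b$. The maximum principle then gives
Eq.~(\ref{main}).

For Eq.~(\ref{sine}), shift time so that
$\Lambda=a_1\cos\omega t+a_2\cos(2\omega t+\theta)$. Here $a_1=a|\chi(\omega)|$,
$a_2=b|\chi(2\omega)|$ and $\theta=\phi+\arg\Theta$. Put
$c(q)=\cosh[a_1\sqrt{(1+q)/2}\,]$, so that $c'\ge a_1^2/4$ on $[-1,1]$. Averaging
first over $\omega t\to\omega t+\pi$, and then pairing $\beta=2\omega t+\theta$ with
$\pi-\beta$, gives
\[
\overline{\sinh\Lambda}=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\sinh(a_2\cos\beta)
\big[c(\cos(\beta-\theta))-c(-\cos(\beta+\theta))\big]\,d\beta .
\]
The two arguments of $c$ differ by $2\cos\beta\cos\theta$. The integral is therefore
$\cos\theta$ times a factor that is at least $a_1^2a_2/8$. Since
$\cos\theta=\sin(\phi-\phi_0)$, Theorem~\ref{t1} follows. \hfill$\square$

\subsection{Weak damping: proof of Theorem~\ref{t2}}

We evaluate $\chi(\nu)$ as $\gamma\to0$, uniformly for $\nu$ in a compact subinterval
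of $(0,1)$ or $(1,2)$. Constants are now independent of $\gamma$. With $K'=K(k')$,
we use the standard relations \cite{dlmf}
\begin{gather}
\frac{\pi k^2}4\le I\le k^2,\qquad \frac{dI}{d(k^2)}=\frac K2,\qquad
\frac{dK}{d(k^2)}=\frac I{2k^2k'^2},\qquad 4e^{-K}\le k'\le e^{\pi/2-K},
\label{ell}\\
2k\,{\rm cn}\,t=\frac{2\pi}K\sum_{n=1,3,\dots}
\frac{\cos(n\pi t/2K)}{\cosh(n\pi K'/2K)} .
\label{cn}
\end{gather}
Equation (\ref{cn}) is the velocity of the undamped pendulum. Define
$S(k)=\int_0^{2K}2k\,{\rm cn}\,t\;e^{i\nu t}dt$. At a resonance $2\nu K=n\pi$ with $n$
odd, Eq.~(\ref{cn}) gives $S=2\pi/\cosh(\nu K')$.

\paragraph*{Successive swings.}
Let $t_0<t_1<\dots$ be the zeros of $\xi$, and write $\dot\xi(t_j)=(-1)^j2k_j$. A
swing dissipates the energy $\gamma\int|\dot\xi|\,|d\xi|$, which lies between
$\kappa\gamma$ and $C\gamma$ as long as $k_j\ge1/2$. The same holds for the first
descent. In this range, therefore, $k_j'^2$ is comparable to $\gamma(j+1)$.

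The motion before $t_{j_0}$, where $j_0=\lceil\gamma^{-1/4}\rceil$, contributes
$O(\gamma^{-1/4})$ to $\chi$. We choose the time origin at $t_{j_0}$. For $j\ge j_0$
the parameter $e_j=\gamma/k_j'^2$ is $O(\gamma^{1/4})$.

By Gronwall's inequality, at time $t_j+t$ the orbit differs by at most
$2\gamma k_je^t$ from the undamped orbit with the same data at $t_j$. Since
$e^{2K}\le C/k'^2$, this error is $O(k_je_j)$ throughout the swing. Hence
\begin{gather}
t_{j+1}-t_j=2K(k_j)+O(e_j),\qquad
k_j^2-k_{j+1}^2=4\gamma I(k_j)[1+O(e_j)],\label{swing}\\
(-1)^j\int_{t_j}^{t_{j+1}}\dot\xi\,e^{i\nu(t-t_j)}dt=S(k_j)+O(k_je_j).\nonumber
\end{gather}
The same comparison, applied to neighboring undamped orbits, gives
$|dS/dk|\le C/k'^2$. For $k_j\le1/2$ the sequence $k_j$ decays geometrically at a
rate comparable to $\gamma$. Thus $\sum_jk_je_j=O(|\ln\gamma|)$, and
\begin{equation}
\chi(\nu)=\sum_{j\ge j_0}S(k_j)e^{i\Phi_j}+O(\gamma^{-1/4}),\qquad
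\Phi_j=\nu t_j-\pi j .
\label{sum}
\end{equation}
By Eqs.~(\ref{ell}) and (\ref{swing}), $\ln I$ decreases in each swing by
$\gamma(t_{j+1}-t_j)[1+O(e_j)]$. As $I(k_{j_0})\to1$, we get
\begin{equation}
\gamma t_j=-\ln I(k_j)+o(1),
\label{time}
\end{equation}
uniformly while $k_j$ stays away from zero.

\paragraph*{Nonresonant swings.}
We follow the Kusmin--Landau and van der Corput method \cite{gk}. The sequence
$\theta_j=2\nu K(k_j)-\pi$ is decreasing, and $\Phi_{j+1}-\Phi_j=\theta_j+O(e_j)$.
Consider a run of indices on which $\theta_j$ stays between two consecutive
multiples of $2\pi$, at distance at least $\delta$ from both. There
\[
e^{i\Phi_j}=\frac{e^{i\Phi_{j+1}}-e^{i\Phi_j}}{e^{i\theta_j}-1}+O(e_j/\delta),
\]
and $(e^{i\theta_j}-1)^{-1}$ has total variation $O(1/\delta)$. Summation by parts
bounds the contribution of the run to Eq.~(\ref{sum}) by
\begin{equation}
\frac C\delta\Big[\max|S(k_j)|+\sum|S(k_{j+1})-S(k_j)|+\sum k_je_j\Big].
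\label{kl}
\end{equation}

Fix a large even integer $N$. First take the swings near the separatrix, with
$2\nu K>N\pi$, and group them into dyadic blocks $h/2<k_j'^2\le h$. A block has
$O(J)$ terms, where $J=h/\gamma$. Within it, $\theta_j$ changes by $O(1)$ in steps
comparable to $1/J$, and the bracket in Eq.~(\ref{kl}) is $O(1)$. Take
$\delta=J^{-1/2}$. The $O(\sqrt J)$ terms with $\theta_j$ within $\delta$ of
$2\pi\mathbb Z$ are bounded individually, and Eq.~(\ref{kl}) bounds the others by
$O(\sqrt J)$. All the blocks together contribute $O(e^{-N\pi/2\nu}\gamma^{-1/2})$.

The remaining swings contain finitely many resonances, one for each odd $n$ with
$\nu<n<N$. Let $j(n)$ be the first index with $2\nu K(k_j)\le n\pi$. Outside the
windows $|j-j(n)|\le\ell\gamma^{-1/2}$ we can take $\delta$ comparable to
$\ell\gamma^{1/2}$. This includes the tail $k_j\to0$, because $\nu\neq1$. For fixed
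$N$, these terms contribute $O(\ell^{-1}\gamma^{-1/2})$.

\paragraph*{Resonant swings.}
Inside a window, Eqs.~(\ref{ell}) and (\ref{swing}) give, modulo $2\pi$,
\[
\Phi_{j(n)+l}=\Phi_{j(n)}-\frac{2\nu\gamma I^2}{k^2k'^2}\,l^2+o(1),
\]
with $k$ evaluated at the resonance. The sum over the window is a Riemann sum for
a Fresnel integral. Letting $\gamma\to0$, then $\ell\to\infty$, and then
$N\to\infty$, we find
\begin{equation}
\gamma^{1/2}\chi(\nu)=\pi\sqrt{\frac{2\pi}\nu}\,e^{-i\pi/4}
\sum_{n>\nu,\ n\ \rm odd}g_ne^{i\Phi_{j(n)}}+o(1),\qquad
g_n=\frac{kk'}{I\cosh(\nu K')}\bigg|_{K=n\pi/2\nu}.
\label{res}
\end{equation}

The lowest resonance $n_0$ dominates this series. In this paragraph and the next,
a subscript $n$ labels values at the $n$th resonance. By Eq.~(\ref{ell}),
\[
\frac{k_n'}{k_n\cosh(\nu K_n')}\le g_n\le\frac4\pi\,\frac{k_n'}{k_n\cosh(\nu K_n')},
\qquad
\sum_{n>n_0}k_n'\le\frac{1.21\,k_{n_0}'}{e^{\pi/\nu}-1},
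\]
and $k_n>0.99$ for $n>n_0$ in both of the following cases.

For $\nu<1$ we have $n_0=1$. The functions ${\rm cn}\,t$ and $\cos(\pi t/2K)$ both
decrease on $[0,K]$, and $\int_0^Kk\,{\rm cn}\,t\,dt=\arcsin k\ge k$. Chebyshev's
integral inequality, applied to the first coefficient in Eq.~(\ref{cn}), gives
$1/\cosh(\nu K_1')\ge4k_1/\pi^2$. Thus $g_1\ge4k_1'/\pi^2$ and
\[
\sum_{n>1}\frac{g_n}{g_1}\le\frac{\pi}{0.99}\,\frac{1.21}{e^\pi-1}<\frac15 .
\]
For $1<\nu<2$ we have $n_0=3$ and $k_3'\le e^{-\pi/4}$, so $k_3>0.88$. Using
$K_3'\le\pi/(2k_3)$ and $K_n'\ge\pi/2$, we get
$\cosh(\nu K_3')/\cosh(\nu K_n')<1.54$. Thus
\[
\sum_{n>3}\frac{g_n}{g_3}\le\frac{4\times1.54}{0.99\,\pi}\,
\frac{1.21}{e^{\pi/2}-1}<\frac23 .
\]

\paragraph*{Winding of the lag.}
It follows that $|\chi|\ge\kappa\gamma^{-1/2}$, which gives the bound on $\Theta$. It
also follows that $\chi e^{i\pi/4-i\Phi_*}$ stays in the sector $|\arg|<\pi/3$, where
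\[
\Phi_*(\nu)=\nu t_{j(n_0)}-n_0\pi j(n_0).
\]
This function is piecewise linear with slope $t_{j(n_0)}$. It has $O(1/\gamma)$
jumps, each of size $O(\gamma)$ by Eq.~(\ref{swing}). A continuous branch of
$\arg\chi$ therefore has the same increments as $\int t_{j(n_0)}d\nu$, up to $O(1)$.
By Eq.~(\ref{time}),
\[
\gamma\,[\arg\chi(\nu_2)-\arg\chi(\nu_1)]\to
-\int_{\nu_1}^{\nu_2}\ln I_{\nu/n_0}\,d\nu .
\]
Applying this with $\nu=\omega$ and $\nu=2\omega$ in Eq.~(\ref{lag}) proves
Eq.~(\ref{wind}).

Now fix a small $\gamma$. For every $\phi$, the continuous function
$\sin(\phi-\phi_0)$ alternates between $+1$ and $-1$ at least
$|\phi_0(\omega_2)-\phi_0(\omega_1)|/\pi-2$ times. At the corresponding frequencies
the leading term of Eq.~(\ref{main}) exceeds the error once $\eps$ is small,
uniformly in $a$, $b$ and $\phi$. This proves Theorem~\ref{t2}. \hfill$\square$

\subsection{Strong damping: proof of Theorem~\ref{t3}}

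We compare the signs of the current at low and high frequency. Let $\kappa_3$ be
the third central moment of the measure $\dot\xi\,dt/\pi$, which has total mass one.
Since $\dot\xi$ decays exponentially, the cumulant expansion of $\chi$ gives
\begin{equation}
\arg\Theta(\omega)=\kappa_3\,\omega^3+O(\omega^5).
\label{cum}
\end{equation}

\begin{lemma}\label{l1}
If $\gamma\ge2$, then $\kappa_3<0$.
\end{lemma}

{\it Proof.} Put $y=\xi+\pi$, so that $\ddot y+\gamma\dot y=\sin y$. For $\gamma\ge2$
the flow points into the region $0<\dot y<\pi-y$ on both of its boundary lines. The
orbit is therefore monotone, and its velocity $p(y)>0$ obeys $pp'=\sin y-\gamma p$.
The right-hand side is positive near $y=0$. At a zero its derivative equals
$\cos y$, so it remains positive on $(0,\pi/2)$.

Let $\tilde p(y)=p(\pi-y)$. Wherever $\tilde p\le p$ in $(0,\pi/2)$,
\[
(\tilde p-p)'=2\gamma-(1/p+1/\tilde p)\sin y<0 .
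\]
Since $\tilde p=p$ at $\pi/2$, we conclude that $\tilde p>p$ on $(0,\pi/2)$. The
second half of the fall is faster than the first.

The rest is a quantile comparison of the kind used for skewed distributions
\cite{zwet}. Let $t(y)$ be the passage time through $y$, with its mean over $y$
subtracted. Write $t(\pi/2\pm r)=\zeta(r)\pm s(r)$ for $0\le r<\pi/2$. Then
$-s'<\zeta'<0$, $s(0)=0$ and $\int\zeta\,dr=0$. Let $r_0$ be the zero of $\zeta$, and
put $s_0=s(r_0)$. We have
\[
\kappa_3=\frac2\pi\int_0^{\pi/2}\zeta\,(\zeta^2+3s^2-3s_0^2)\,dr .
\]
For $r>r_0$, $\zeta<0$ and the bracket is positive. For $r<r_0$, $0<\zeta\le s_0-s$,
and the bracket is at most $(s_0-s)^2+3s^2-3s_0^2<0$. Hence $\kappa_3<0$.
\hfill$\square$

\begin{lemma}\label{l2}
For fixed $\gamma,\eps,a,b>0$ and $\omega\to\infty$,
\begin{equation}
v=-\frac{15}{256}\,\gamma\mu\,\eps^3a^2b\,\frac{\sin\phi}{\omega^9}+O(\omega^{-10}),
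\label{hf}
\end{equation}
where $\mu>0$ is the linear mobility.
\end{lemma}

{\it Proof.} We average in the usual oscillating frame. Let $\zeta(t)=O(\omega^{-2})$
be the zero-mean periodic solution of $\ddot\zeta+\gamma\dot\zeta=\eps f$. Rename
$x-\zeta$ and $p-\dot\zeta$ as $x$ and $p$. The current is unchanged, and the moments
of $p$ are bounded uniformly in $\omega$. The generator becomes
$L+\mathcal W+O(\omega^{-10})\partial_p$, where
\[
\mathcal W=\sum_{j=1}^4\zeta^jB_j,\qquad B_j=b_j(x)\partial_p,\qquad
b_j=-\frac1{j!}\frac{d^j\sin x}{dx^j}.
\]

For a trigonometric polynomial $g$ in $\omega t$ with coefficients in $\mathcal S$,
define
\[
\cR g=-L^{-1}(\bar g-\langle\bar g\rangle)
-\sum_{l=0}^{9}(-L)^l\partial_t^{-l-1}(g-\bar g),
\]
where $\partial_t^{-1}$ is the zero-mean primitive. Then
$(\partial_t+L)\cR g=\langle\bar g\rangle-g+O(\omega^{-10})$, with polynomial weights
in $p$. In the periodic state, the average of $g$ therefore equals
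$\langle\bar g\rangle$ plus the average of $\mathcal W\cR g$, up to $O(\omega^{-10})$.
Iterating from $g=p$ gives
\[
v=\sum_{n=1}^4\big\langle\overline{(\mathcal W\cR)^np}\big\rangle+O(\omega^{-10}).
\]
Terms of even degree in $\zeta$ vanish by reflection symmetry. The linear term
vanishes because $\bar\zeta=0$, and terms of degree at least five are
$O(\omega^{-10})$. Only the cubic terms remain. In them the $L^{-1}$ part of $\cR$
contributes only in the first step, since a static function multiplied by a single
$\zeta$ averages to zero.

Put $h=-L^{-1}p$ and $\mu=\langle\partial_ph\rangle=\langle ph\rangle/\eps
=\gamma\langle(\partial_ph)^2\rangle$. This is positive, because no periodic function
of $x$ alone solves $Lh=-p$. For any periodic $c(x)$, integration by parts gives
\begin{equation}
\langle c'\partial_ph\rangle=-\langle c\,Lh\rangle/\eps=0 .
\label{grad}
\end{equation}
In particular, the term $\overline{\zeta^3}\langle B_3h\rangle$ vanishes.

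The terms containing both $B_1$ and $B_2$ are
\[
\sum_l\overline{\zeta^2\partial_t^{-l-1}\zeta}\;T_l,\qquad
T_l=\big\langle\big(B_1L^lB_2-(-1)^lB_2L^lB_1\big)h\big\rangle ,
\]
and only $l\le2$ matters. To evaluate them we use $\langle L\,\cdot\,\rangle=0$,
$Lh=-p$, and
\[
D_j\equiv[L,B_j]=(pb_j'+\gamma b_j)\partial_p-b_j\partial_x .
\]
Clearly $T_0=0$. Next, $[B_1,D_2]=(b_1b_2)'\partial_p$, so
$T_1=\langle[B_1,D_2]h\rangle=0$ by Eq.~(\ref{grad}). Finally,
$b_1b_2'-b_2b_1'=-1/2$ and $[D_1,D_2]=-\partial_x/2$. Expanding this commutator gives
\[
-\tfrac12\langle\partial_xh\rangle=\langle[D_1,D_2]h\rangle=\tfrac12-T_2 .
\]
The identity $[L,\partial_p]=\gamma\partial_p-\partial_x$ gives
$\langle\partial_xh\rangle=\gamma\mu-1$. Hence $T_2=\gamma\mu/2$.

It remains to treat the terms with three factors $B_1$. At order $\omega^{-8}$ their
time factor is $\overline{\zeta(\partial_t^{-1}\zeta)^2}=0$. At order $\omega^{-9}$
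the two time factors are $\pm\frac12\overline{(\partial_t^{-1}\zeta)^3}$, so the
contribution is proportional to $\langle(B_1LB_1^2-B_1^2LB_1)h\rangle$. This vanishes
because $[B_1,[B_1,[B_1,L]]]=0$ and $B_1^3Lh=0$.

We conclude that
$v=\frac12\gamma\mu\,\overline{\zeta^2\partial_t^{-3}\zeta}+O(\omega^{-10})$. Inserting
\[
\zeta=-\eps\omega^{-2}\big[a\cos\omega t+\tfrac14b\cos(2\omega t+\phi)\big]
+O(\omega^{-3})
\]
gives Eq.~(\ref{hf}). \hfill$\square$

We can now prove Theorem~\ref{t3}. At $\phi=\pi/2$ the leading term of
Eq.~(\ref{main}) has the sign of $-\sin\arg\Theta$. For $\gamma\ge2$, Eq.~(\ref{cum})
and Lemma~\ref{l1} make it positive at some fixed small frequency. So $v>0$ at that
frequency once $\eps$ is small. At the same parameters, Lemma~\ref{l2} gives $v<0$
for large $\omega$. This proves (a).

For (b), $\Theta(\omega)\to\pi^3$ as $\omega\to0$. The leading term at a fixed small
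frequency thus has the sign of $\cos\phi>0$, and Lemma~\ref{l2} again gives the
opposite sign at large $\omega$.

For (c), freeze the force on a time window of length $t_1$. By Gronwall's inequality
the path changes by $O(\omega e^{Ct_1})$. The mean velocity of the frozen process
over the window tends to $v_{\rm dc}$ as $t_1\to\infty$. This convergence is uniform,
by the ergodicity quoted in Sec.~II and the bounded moments of $p$. Averaging over
the start of the window, and letting $\omega\to0$ and then $t_1\to\infty$, gives
$v\to v_{\rm ad}$. Lemma~\ref{l2} completes the proof. \hfill$\square$

\section{Conclusions}

At low temperature, the link between current reversals and the dissipation-induced
lag proposed in Ref.~\cite{source} is a theorem, and the lag is given by
Eq.~(\ref{lag}). The reversals do not, however, require moderate dissipation. They
multiply without bound as the friction decreases, and at the experimental phase one
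of them survives for arbitrarily large friction. This is consistent with the exact
symmetries at zero friction and at zero mass. It shows that those two cases do not
determine the behavior at small or large finite friction.

Theorems~\ref{t1}, \ref{t2} and \ref{t3}(a,b) concern forces of the order of the
temperature, with the temperature lowered at fixed friction. We have not estimated
$\eps_0$, and we do not claim that the experiment of Ref.~\cite{source} lies in this
regime. The count in Theorem~\ref{t2} is a lower bound.

At exactly $\phi=\pi/2$, the range between small friction and $\gamma=2$ remains
open. By the proof of Theorem~\ref{t3}, it would be settled by showing that
$\kappa_3<0$ for the underdamped pendulum as well.

\end{document}
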